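# Resilient sets are attractors: a short proof by running time backwards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbadi, Laraki and Mertikopoulos proved that, in any finite game, a set of pure profiles that is strictly resilient to aggregate deviations spans an attractor of the strategy dynamics of follow-the-regularized-leader (FTRL). We give a self-contained proof of about one page. An orbit outside the span cannot have spent its whole past near the span, because this would violate the regret bound in reversed time. Compactness then makes the span an attractor. With one more estimate, the same argument extends their non-strict theorem from the replicator dynamics to all their strategy dynamics. We also give a short proof of their characterization of stable subgames, including non-steep regularizers.

## 1. Setting and results

### Games

There are $n$ players, with finite action sets $A_i$ and payoffs $u_i:A\to\mathbb R$, where $A=\prod_iA_i$. Payoffs extend multilinearly to $X=\prod_i\Delta(A_i)$, and pure profiles are identified with the vertices of $X$. Write
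$$v_{ia}(x)=u_i(a,x_{-i}),\qquad x_\alpha=\prod_i x_{i\alpha_i},\qquad \operatorname{supp}x=\{\alpha\in A:x_\alpha>0\}.$$
The *span* of a nonempty set $H\subseteq A$ is the compact set
$$\operatorname{span}H=\{x\in X:\operatorname{supp}x\subseteq H\}.$$
The *payoff flux* from $x\in X$ to $\alpha\in A$ is
$$\Phi(x,\alpha)=\sum_i\bigl(v_{i\alpha_i}(x)-u_i(x)\bigr).$$
By multilinearity,
$$\Phi(x,\alpha)=\sum_{\beta\in A}x_\beta\,\Phi(\beta,\alpha).\tag{1}$$

Following [1], we call $H$:

- *club* (closed under better replies) if every unilateral deviation from $H$ to $A\setminus H$ strictly lowers the deviator's payoff;
- *rad* (resilient to aggregate deviations) if $\Phi(\beta,\alpha)\le0$ for all $\beta\in H$ and $\alpha\notin H$;
- *strictly rad* if all these inequalities are strict.

If $\alpha$ and $\beta$ differ only in the action of player $i$, then $\Phi(\beta,\alpha)=u_i(\alpha)-u_i(\beta)$. So a strictly rad set is both rad and club.

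### Dynamics

Each player has a *kernel* $\theta_i$ that is continuous on $[0,1]$ and $C^2$ on $(0,1]$, with $\inf\theta_i''>0$. Except in Section 4, we make the assumption under which [1] defines the strategy flow (Assumption E.1 there):

> **(L)** The function $s_i=1/\theta_i''$ extends to a Lipschitz function on $[0,1]$ with $s_i(0)=0$.

The *strategy dynamics* of FTRL are
$$\dot x_{ia}=s_i(x_{ia})\bigl(v_{ia}(x)-\lambda_i(x)\bigr),\qquad 
\lambda_i(x)=\frac{\sum_b s_i(x_{ib})\,v_{ib}(x)}{\sum_b s_i(x_{ib})}.\tag{SD}$$
The kernel $p\log p$ gives the replicator dynamics.

The denominator is positive on $X$, so the vector field is Lipschitz. Each player's components sum to zero, and $|\dot x_{ia}|\le Cx_{ia}$ for a constant $C$. Hence (SD) generates a flow $(\Theta_t)_{t\in\mathbb R}$ on $X$, and the support is constant along every orbit. In particular, every span is invariant.

An *attractor* is a nonempty compact invariant set that is Lyapunov stable and attracts a neighborhood of itself. Neighborhoods are taken in all of $X$, boundary faces included. Our proofs give uniform attraction.

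### Results

The main theorem is Theorem 4 of [1], which is so called in Appendix H of that paper.

**Theorem A.** *If $H$ is strictly rad, then $\operatorname{span}H$ is an attractor of* (SD).

We also prove a stronger statement.

**Theorem B.** *If $H$ is rad and club, then $\operatorname{span}H$ is an attractor of* (SD).

### Previous work

For *subgames*, that is, product sets $\prod_iB_i$, the link between the club property and stability is due to Ritzberger and Weibull [11], for a class of dynamics containing the replicator. Boone and Mertikopoulos [4] and Cauvin, Legacci and Mertikopoulos [5] studied discrete-time and stochastic regularized versions.

Beyond subgames, Biggar and Papadimitriou proved that two kinds of minimal club sets span attractors of the replicator dynamics: pseudoconvex ones in two-player games [2], and cycles [3].

Theorem A is due to Abbadi, Laraki and Mertikopoulos [1], and theirs is the only proof I know. It has four stages.

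1. Define an energy on score space by summing exponentials of Fenchel couplings over all $\alpha\notin H$.
2. Show that it dissipates near the span and, by two separate estimates, that it tends to zero exactly when play approaches the span.
3. Prove a general theorem that turns such energies into asymptotic stability for fully mixed initial conditions.
4. Apply this on every face of $X$, and glue the basins by a covering argument.

They prove Theorem B for the replicator dynamics only [1, Theorem 5]. That proof uses a second energy, a local analysis of a preorder on excluded profiles, and another gluing argument.

### What is new

- **A simpler proof of Theorem A (Section 2).** It uses a one-sided bound for one excluded profile along one orbit. No function has to measure the distance to the span, so stages 1 and 2 reduce to computing one derivative. Boundary orbits are treated like all others, so stage 4 disappears. A classical compactness lemma, proved below, replaces stage 3. Scores, choice maps and convex conjugates are not used.
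- **Theorem B for all kernels satisfying (L) (Section 3).** This contains both Theorems 4 and 5 of [1]. To my knowledge it is new.
- **A direct proof of the subgame theorem of [1] (Section 4).** It does not assume (L).

The two lemmas in Section 2 are not new. Lemma 1 is the standard continuous-time regret computation [9, 10], also used in [1], written in strategy coordinates. Lemma 2 goes back to Ura and Kimura [12]; see also Conley [6]. Combining such criteria with logarithmic Lyapunov functions is familiar from permanence theory [7, 8]. That time reversal negates the game is noted in [1], where it is used for other purposes.

## 2. Proof of Theorem A

Adding an affine function to $\theta_i$ does not change (SD), so assume $\theta_i(0)=0$ and $\theta_i'(1)=0$. Convexity then gives, for $0<p\le1$,
$$\theta_i'(p)\le0,\qquad \theta_i(p)-p\,\theta_i'(p)\le0.\tag{2}$$
When $x_{ia}>0$, define
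$$g_{ia}(x)=\theta_i'(x_{ia})+\sum_{b:\,x_{ib}>0}\bigl(\theta_i(x_{ib})-x_{ib}\,\theta_i'(x_{ib})\bigr).$$
Up to a constant, this is minus the Bregman divergence between $a$ and $x_i$. For the replicator dynamics it equals $\log x_{ia}-1$.

**Lemma 1 (regret).** *Along any orbit with $x_{ia}>0$,*
$$g_{ia}(x)\le\theta_i'(x_{ia})\le0\qquad\text{and}\qquad \frac{d}{dt}\,g_{ia}(x)=v_{ia}(x)-u_i(x).$$

*Proof.* The inequalities follow from (2). The index set of the sum is constant along the orbit, and on it (SD) reads $\theta_i''(x_{ib})\,\dot x_{ib}=v_{ib}-\lambda_i$. The derivative of $\theta_i(p)-p\theta_i'(p)$ is $-p\theta_i''(p)$. Therefore
$$\frac{d}{dt}\,g_{ia}=(v_{ia}-\lambda_i)-\sum_bx_{ib}(v_{ib}-\lambda_i)=v_{ia}-u_i.\qquad\square$$

For $\alpha\in\operatorname{supp}x$, put $G_\alpha=\sum_ig_{i\alpha_i}$. Summing Lemma 1 over the players gives
$$G_\alpha(x)\le0,\qquad \frac{d}{dt}\,G_\alpha(x)=\Phi(x,\alpha).\tag{3}$$

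**Lemma 2 (backward criterion).** *Let $S\subseteq X$ be nonempty, compact and invariant, and let $K$ be a closed neighborhood of $S$. Suppose that every $x$ with $\Theta_tx\in K$ for all $t\le0$ belongs to $S$. Then $S$ is an attractor.*

*Proof.* Let $K_T=\bigcap_{0\le t\le T}\Theta_t(K)$ be the set of points that have spent the last $T$ units of time in $K$. These compact sets decrease as $T$ grows, and their intersection is $S$. So every neighborhood of $S$ contains $K_T$ for all large $T$.

Let $U$ be any open set with $S\subseteq U\subseteq K$, and choose $T$ with $K_T\subseteq U$. The set
$$V=\{x:\Theta_tx\in U\text{ for all }t\in[0,T]\}$$
contains $S$, and it is open because $[0,T]$ is compact.

Suppose the orbit of some $x\in V$ first leaves $U$ at time $\tau$. Then $\tau>T$, and the orbit lies in the closed set $K$ throughout $[0,\tau]$. Hence $\Theta_\tau x\in K_T\subseteq U$, a contradiction.

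So orbits from $V$ stay in $U$, which proves stability. It also follows that $\Theta_t(V)\subseteq K_t$ for all $t\ge0$, which proves uniform attraction. $\square$

**Proof of Theorem A.** Let $S=\operatorname{span}H$. Choose $c>0$ with $\Phi(\beta,\alpha)<-c$ for all $\beta\in H$ and $\alpha\notin H$. By (1) and continuity,
$$K=\{x\in X:\Phi(x,\alpha)\le-c\text{ for all }\alpha\notin H\}$$
is a closed neighborhood of $S$.

Suppose an orbit has $x(t)\in K$ for all $t\le0$, but $x(0)\notin S$. Then its support contains some $\alpha\notin H$. By (3), for every $T>0$,
$$0\ \ge\ G_\alpha(x(-T))\ =\ G_\alpha(x(0))-\int_{-T}^0\Phi(x(t),\alpha)\,dt\ \ge\ G_\alpha(x(0))+cT.$$
This is false for large $T$. So Lemma 2 applies. $\blacksquare$

**Remark.** Lemma 1 holds player by player, so we may replace $G_\alpha$ by $\sum_iw_i(\alpha)g_{i\alpha_i}$ with any weights $w_i(\alpha)\ge0$. The same proof shows that $\operatorname{span}H$ is an attractor whenever each $\alpha\notin H$ has such weights with
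$$\sum_iw_i(\alpha)\bigl(u_i(\alpha_i,\beta_{-i})-u_i(\beta)\bigr)<0\quad\text{for all }\beta\in H.$$
This covers every club subgame $\prod_iB_i$: put all the weight on one player with $\alpha_i\notin B_i$. It therefore also gives the implication "club $\Rightarrow$ attractor" of [1, Corollary 2].

## 3. Proof of Theorem B

The flux may now vanish on $S=\operatorname{span}H$. We show that its sum over the excluded profiles in the support is still negative at nearby points outside $S$.

The case $H=A$ is trivial, so assume $H\ne A$. Put
$$M(x)=\max_{\alpha\notin H}x_\alpha,\qquad N=|A|,\qquad D=\max_{\alpha,\beta\in A}|\Phi(\beta,\alpha)|.$$
Since $H$ is club, there is $\eta>0$ such that $\Phi(\beta,\alpha)\le-\eta$ whenever $\beta\in H$ and $\alpha\notin H$ differ in one coordinate. Choose $R>1$ with $\eta R\ge N^2D+1$. Then
$$K=\{x\in X:M(x)\le(NR)^{-n}\}$$
is a closed neighborhood of $S=\{M=0\}$.

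**Claim.** *If $x\in K\setminus S$ and $O=(\operatorname{supp}x)\setminus H$, then*
$$\sum_{\alpha\in O}\Phi(x,\alpha)\le-M(x).\tag{4}$$

*Proof.* Take $\alpha^*\in O$ with $x_{\alpha^*}=M(x)$. This product of $n$ factors is at most $(NR)^{-n}$, so some player $i$ has $x_{i\alpha_i^*}\le1/(NR)$. The same player has an action $b$ with $x_{ib}\ge1/N$. The profile $\beta^*=(b,\alpha^*_{-i})$ therefore satisfies
$$x_{\beta^*}\ge R\,M(x)>M(x).$$
By the definition of $M$, it belongs to $H$.

By (1), the left side of (4) is $\sum_{\alpha\in O}\sum_{\beta\in A}x_\beta\Phi(\beta,\alpha)$. Its terms are of three kinds.

- The term with $(\beta,\alpha)=(\beta^*,\alpha^*)$ is at most $-\eta R\,M(x)$.
- The other terms with $\beta\in H$ are nonpositive, because $H$ is rad.
- There are at most $N^2$ terms with $\beta\notin H$, and each is at most $D\,M(x)$.

The total is at most $(N^2D-\eta R)M(x)\le-M(x)$. $\square$

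Now suppose an orbit has $x(t)\in K$ for all $t\le0$, but $x(0)\notin S$. The set $O$ is nonempty and constant along the orbit. Put
$$G(t)=\sum_{\alpha\in O}G_\alpha(x(t))\le0.$$
By (3) and (4), $G'(t)\le-M(x(t))$ for $t\le0$. In particular, $G(t)\ge G(0)$ for $t\le0$.

Let $L$ be a common Lipschitz constant of the $s_i$. Then $\theta_i''(p)\ge1/(Lp)$, and integrating from $p$ to $1$ gives $L\theta_i'(p)\le\log p$. Lemma 1 now gives $LG_\alpha(x)\le\log x_\alpha$. So, for any $\alpha\in O$ and $t\le0$,
$$M(x(t))\ \ge\ x_\alpha(t)\ \ge\ e^{LG_\alpha(x(t))}\ \ge\ e^{LG(t)}\ \ge\ e^{LG(0)}.$$
Hence $0\ge G(-T)\ge G(0)+e^{LG(0)}T$ for every $T>0$, which is impossible. So Lemma 2 applies. $\blacksquare$

**Examples.** The six-cycles in Shapley's game and in Jordan's matching pennies, with the payoffs in [1, Appendix B], are rad and club but not strictly rad. Theorem 5 of [1] shows that they span attractors of the replicator dynamics. Theorem B shows this for all kernels satisfying (L), which may differ between players.

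## 4. Subgames without assumption (L)

This section is independent of Sections 2 and 3. We drop (L), which allows kernels such as $p^2/2$. FTRL is then defined through scores $y_i\in\mathbb R^{A_i}$:
$$\dot y_i=v_i(x),\qquad x_i=Q_i(y_i):=\arg\max_{z\in\Delta(A_i)}\sum_a\bigl(y_{ia}z_a-\theta_i(z_a)\bigr).\tag{FTRL}$$
Strong convexity makes $Q_i$ Lipschitz, so solutions exist for all time and are unique. As in [1], stability and attraction refer to the curves $x(t)=Q(y(t))$, for arbitrary initial scores with $x(0)$ near the set.

**Theorem C** ([1, Theorems 3 and 1]).

1. *If $B=\prod_iB_i$ is a club subgame, then $\operatorname{span}B$ is asymptotically stable under* (FTRL).
2. *If a closed set $S$ is stable under* (FTRL), *then $S\cap A$ is closed under strictly profitable unilateral deviations.*

In particular, in a game without ties, a subgame is club if and only if its span is asymptotically stable.

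Part 1 is proved in [1] by a six-step analysis of a "Fenchel gap", followed by the general energy theorem. We show instead that the probability mass outside $B$ cannot increase, as in the classical argument for the replicator dynamics (cf. [11]). For part 2 we keep the idea of [1], which is to freeze the opponents with large score gaps, and only shorten the bookkeeping.

### Two facts about the choice map

Fix a player and drop the index $i$. Let $x=Q(y)$ with $x_a>0$. Moving mass from $a$ to another action $b$ cannot improve the objective, so
$$y_a-\theta'(x_a)\ge y_b-\theta'(x_b).\tag{5}$$
Here $\theta'(0)$ means $\lim_{p\downarrow0}\theta'(p)$. By (5), every $\theta'(x_b)$ is finite.

**(Q1)** *If $y_b-y_a\to\infty$, then $Q_a(y)\to0$.*

Indeed, if $x_a\ge\varepsilon>0$, then (5) gives $y_b-y_a\le\theta'(1)-\theta'(\varepsilon)$.

**(Q2)** *Let $E$ be a set of actions, and suppose $z_a\le z_b$ for all $a\in E$ and $b\notin E$. Then $\tilde x=Q(y+z)$ gives $E$ no more mass than $x=Q(y)$ does.*

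Otherwise there are $a\in E$ and $b\notin E$ with $\tilde x_a>x_a$ and $x_b>\tilde x_b$. Apply (5) to $\tilde x$ with the pair $(a,b)$, and to $x$ with the pair $(b,a)$. Adding the two inequalities gives the contradiction
$$z_a-z_b\ge\bigl(\theta'(\tilde x_a)-\theta'(x_a)\bigr)+\bigl(\theta'(x_b)-\theta'(\tilde x_b)\bigr)>0.$$

### Proof of part 1

Let $m(x)=\sum_i\sum_{a\notin B_i}x_{ia}$. The sets $\{m<\varepsilon\}$ form a neighborhood basis of $\operatorname{span}B=\{m=0\}$.

Since $B$ is club, $v_{ib}>v_{ia}$ on $\operatorname{span}B$ for all $i$, $b\in B_i$ and $a\notin B_i$. By compactness there are $r,\delta>0$ such that all these differences $v_{ib}-v_{ia}$ are at least $\delta$ on $\{m\le r\}$.

Suppose $m(x(0))<r$. As long as the orbit stays in $\{m\le r\}$, the increment $z=y(t)-y(0)$ satisfies $z_{ib}-z_{ia}\ge\delta t$ for $b\in B_i$ and $a\notin B_i$. By (Q2) with $E=A_i\setminus B_i$,
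$$m(x(t))\le m(x(0))<r.$$
So the orbit never reaches the level $r$, and these inequalities hold for all $t\ge0$. This proves stability. Since $y_{ib}(t)-y_{ia}(t)\to\infty$, (Q1) gives $m(x(t))\to0$. $\blacksquare$

### Proof of part 2

Let $\alpha\in S\cap A$, and let $\alpha'=(a,\alpha_{-i})$ satisfy $u_i(\alpha')-u_i(\alpha)=2\delta>0$. For large $k$, let $x^k(t)$ be the orbit with initial scores
$$y_{j\alpha_j}=k^3\ \text{ for every player }j,\qquad y_{ia}=k^3-k,\qquad\text{all other scores }0.$$
By (Q1), $x^k(0)\to\alpha$.

Payoffs are bounded, so scores change by $O(k^2)$ during $[0,k^2]$. By (Q1), $x^k_{-i}(t)\to\alpha_{-i}$ uniformly on that interval. Hence $v_{ia}-v_{i\alpha_i}\ge\delta$ throughout the interval when $k$ is large.

At time $k^2$, the score of $a$ therefore exceeds that of $\alpha_i$ by at least $\delta k^2-k$. It exceeds the other scores of player $i$ by at least $k^3-O(k^2)$. By (Q1), $x^k(k^2)\to\alpha'$.

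Since $x^k(0)\to\alpha\in S$, stability forces $\operatorname{dist}(x^k(k^2),S)\to0$. As $S$ is closed, $\alpha'\in S$. $\blacksquare$
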